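\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{lmm}{Lemma}[section]
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\P{\mathbb P}
\def\A{\mathbb A}\def\T{\mathbb T}
\def\fB{\mathfrak B}\def\fD{\mathfrak D}\def\fM{\mathfrak M}
\def\fW{\mathfrak W}\def\fX{\mathfrak X}\def\fg{\mathfrak g}\def\fa{\mathfrak a}
\def\cO{\mathcal O}\def\cQ{\mathcal Q}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\la{\lambda}
\def\si{\sigma}\def\ve{\varepsilon}
\def\ev{\mathrm{ev}}\def\vir{\mathrm{vir}}\def\Ob{\mathrm{Ob}}
\def\Res{\operatorname{Res}}
\def\lr#1{\langle#1\rangle}
\def\llr#1{\langle\!\langle#1\rangle\!\rangle}

\begin{document}

\title{Wall-crossing and mirror formulas for\\ real Gromov-Witten invariants of GIT quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
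\maketitle

\begin{abstract}
We prove a mirror theorem in every genus for the real Gromov-Witten (GW) invariants of complete intersections (CIs) in GIT quotients: they agree with real quasimap invariants after the mirror map of the complex theory. The GIT presentation must carry a real orientation, but no torus action, convexity, or positivity is needed. In genus~$0$ we deduce closed formulas for toric CIs with several K\"ahler parameters. These contain the disk formula for the quintic threefold.
\end{abstract}

\section{The real mirror theorem}

Real GW invariants count curves preserved by an anti-holomorphic involution. They are constructed in genus~$0$ in \cite{So} and \cite{Ge}, and in all genera in \cite{GZ1}. Mirror formulas for projective Calabi-Yau (CY) CIs, beginning with the prediction of \cite{Wa}, have been proved by summing over torus-fixed loci. This is done for disks in \cite{PSW} and \cite{Po}, and for annuli and Klein bottles in \cite{PoZ}. In the last two papers the invariants are defined by the sums themselves.

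In the complex theory, such formulas are instances of one statement, the quasimap wall-crossing formula. It was conjectured and proved in many cases by Ciocan-Fontanine and Kim, see \cite{CK2} and also \cite{CJR}, and proved in general by Zhou \cite{Zh}. This paper proves its real counterpart.

Let $G$ be a connected reductive group with Lie algebra $\fg$, let $V$ and $E$ be representations, let $s\!:V\to E$ be an equivariant polynomial map, and let $\theta$ be a character. All of these are defined over~$\R$. Put $W=s^{-1}(0)$. We assume that $G_\C$ acts freely on the $\theta$-semistable locus $W^{ss}$, that $s$ is a submersion along it, and that
$$X\equiv W^{ss}/G$$
is connected, projective, and of odd dimension. A \textsf{real orientation} of this presentation consists of a character $\chi$ defined over~$\R$, a trivialization of the determinant of
$$U\equiv V\oplus\fg\oplus E\oplus\chi\oplus\chi,$$
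and a spin structure on the real vector bundle that $U$ defines on $(BG)(\R)$. We fix a real orientation throughout. For a CY CI of multi-degree $(a_1,\ldots,a_r)$ in $\P^{n-1}$, one exists exactly when the number of odd $a_k$ is congruent to $n$ modulo~$4$.

A \textsf{quasimap} is a nodal curve $C$ with a $G$-bundle $P$ and a section of $P\times_GW$ that is semistable away from finitely many smooth points, the \textsf{base points} \cite{CKM}. Its degree $\be$ pairs with each character $D$ to give an integer $D\cdot\be$. We write $|\be|=\theta\cdot\be$ and define $\bar\be$ by $D\cdot\bar\be=\bar D\cdot\be$.

For $d=\bar d$ and $g+l\ge1$, let $Q^b_{g,l}(d)$ be the moduli stack over $\R$ of $(1/b)$-stable quasimaps of genus $g$ and degree $d$ with $l$ conjugate pairs $(x_i^+,x_i^-)$ of markings. Thus base points avoid the markings and have length at most $b$, and unmarked rational tails have degree greater than~$b$. The case $b=0$ is that of stable maps, where we also allow $g=l=0$. The case $b=\infty$ is that of $(0+)$-stable quasimaps. For $\ga_i\in H^*(X(\C))[\psi]$, inserted at $x_i^+$, let
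$$\lr{\ga_1,\ldots,\ga_l}^b_{g,d}\equiv\int_{[Q^b_{g,l}(d)(\R)]^\vir}\prod_i\ev_i^*\ga_i(\psi_i),\qquad
\llr{\cdots}^b_g\equiv\sum_dq^{d/2}\lr{\cdots}^b_{g,d}.$$
The numbers with $b=0$ are the real GW invariants. We use the orientations of \cite{GZ1} and the virtual class determined by the algebraic obstruction theory; see Section~\ref{inv_sec}. We do not compare this class with the analytic constructions of virtual classes.

The mirror map comes from the complex $I$-function \cite{CK1}. Let $\C^*$ act on $\P^1$ with weight $z$ on $T_0\P^1$. In the space of degree $\be$ quasimaps from this parametrized $\P^1$, let $F_\be$ be the fixed locus where the whole degree sits at~$0$. For $\al\in H^*(BG_\C)[z]$, let
$$I^\al_\be\equiv\ev_{\infty*}\frac{\al(P|_0,z)\cap[F_\be]^\vir}{e(N^\vir)},\qquad
I^\al\equiv\sum_\be q^{(\be+\bar\be)/2}I_\be^\al.$$
We omit $\al$ if $\al=1$. With $[\,\cdot\,]_+$ denoting the part polynomial in $z$, put $\mu(z)\equiv[zI-z]_+$.

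\begin{thm}\label{wc_thm}
For all $g,l\ge0$ with $g+l\ge1$,
$$\llr{\ga_1,\ldots,\ga_l}^\infty_g=\sum_{k=0}^\infty\frac1{2^kk!}
\llr{\ga_1,\ldots,\ga_l,\underbrace{\mu(-\psi),\ldots,\mu(-\psi)}_k}^0_g.$$
\end{thm}

The character $c_1=\det V-\det E$ is divisible by~$2$. If it is positive on all nonzero quasimap degrees, then $\mu=0$ by homogeneity. The real GW and quasimap invariants of a Fano presentation therefore coincide in all genera.

In genus $0$ the left-hand side reduces further. For $d\ne0$, let $Z_d$ be the stack of degree $d$ genus~$0$ quasimaps with one conjugate pair $x^\pm$ of markings, which may be base points of length less than $|d|/2$. The domain is either smooth, or has two components of degree $|d|/2$ with one marking on each. Define the \textsf{real $I$-function} by
$$\tau^\al\equiv\sum_{d\ne0}q^{d/2}\tau_d^\al,\qquad
\tau^\al_d\equiv\int_{[Z_d(\R)]^\vir}\al\big(P|_{x^+},c_1(T_{x^+}C)\big).$$

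\begin{thm}\label{g0_thm}
For every $\al$, \ $\llr{[I^\al]_+(-\psi)}^\infty_0=\tau^\al$.
\end{thm}

We call $X$ a \textsf{toric CI} if $G$ is the real torus $(\R^*)^a\times(\C^*)^c$, the action on $V^{ss}$ is free with projective quotient, and the weights $L_j$ of $E$ are nef on this quotient. Let $D_i$ be the weights of $V$. A weight is \textsf{real} if $\bar D=D$. The other weights come in conjugate pairs. We choose one from each pair, and write $\prod'$ for a product over the real weights and the chosen ones.

A degree $d$ is \textsf{odd} if it is not of the form $\be+\bar\be$. If $a=1$, every odd degree is $d_*+\be+\bar\be$, where $d_*$ has degree $1$ on $\R^*$ and $0$ on the other factors.

Let $y$ be a variable and let $\si=(\si_1,\ldots,\si_c)$ range over the span of the cocharacters with $\bar\si=-\si$. For a weight $D$ with $m=D\cdot d$, put
$$[D]\equiv\frac{\prod_{k\le m}ky}{\prod_{k<0}ky}\quad(D\text{ real, }m\text{ odd}),\qquad
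[D]\equiv\frac{\prod_{k\le m}(D(\si)+ky)}{\prod_{k<-m}(D(\si)+ky)}\quad(D\text{ not real}),$$
where $k\equiv m$ modulo $2$. Let $\rho_1,\ldots,\rho_N$ be the linear factors of those $[D_i]$ in $\prod'$ with $D_i\cdot d\ge0$. Let $v_r$ be the weight from which $\rho_r$ comes, restricted to the span $\fa$ of the conjugation-invariant cocharacters. For $a=1$ and a polynomial $F(y,\si)$, define
\begin{equation}\label{res_e}
\Res\frac F{\rho_1\cdots\rho_N}\equiv\lim_{\la\to0}\sum_B\frac{\operatorname{sgn}\det v_B}{\det\rho_B}\,
\frac{F}{\prod_{r\notin B}(\rho_r-\la_r)}\bigg|_{\rho_r=\la_r\ \forall\,r\in B}.
\end{equation}
The sum is over the subsets $B$ of size $c+1$ with $\theta|_\fa$ in the interior of the cone spanned by $v_B$. This is a signed form of the residue of \cite{JK}. For $c=0$ it is the residue at $y=0$.

\begin{thm}\label{toric_thm}
Let $X$ be a toric CI.
\begin{enumerate}
\item If some real weight of $V\oplus E$ has even degree on $d$, then $\tau_d^\al=0$.
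\item If $d$ is odd and $a\ge2$, then $\tau^\al_d=0$.
\item If $a=1$, $d=d_*+\be+\bar\be$, and all real weights have odd degree on $d$, then
$$\tau^\al_d=\ve\,(-1)^{\kappa\cdot\be}\,\Res\bigg\{\al(\si+dy,2y)\,\frac{\prod'_j[L_j]}{\prod'_i[D_i]}\bigg\}.$$
Here $\kappa$ is the sum of the non-real weights of $V\oplus E$ that were not chosen, and $\ve=\pm1$ is independent of $d$ and~$\al$.
\end{enumerate}
\end{thm}

This covers all odd degrees, and all degrees if $V\oplus E$ has a real weight. On the complex side, by \cite{Gi} and \cite{CK1},
\begin{equation}\label{I_e}
I^\al_\be=\al(h+\be z,z)\frac{\prod_j(L_j)_\be}{\prod_i(D_i)_\be},\qquad
(D)_\be\equiv\frac{\prod_{k\le D\cdot\be}(D(h)+kz)}{\prod_{k\le0}(D(h)+kz)},
\end{equation}
where $D(h)$ is the first Chern class of the character $D$. By recursion in $q$, every polynomial in these classes and $z$ equals $[I^\al]_+$ for some power series $\al$. Theorems~\ref{g0_thm} and~\ref{toric_thm} then give the corresponding one-point invariants.

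\begin{crl}\label{cy_crl}
Let $X$ be a toric CI with $\det V=\det E$. Write $I=I_0\,(1+J/z+\cdots)$ and $Q^{d/2}=q^{d/2}e^{J\cdot d/2}$.
\begin{enumerate}
\item For $\ga_i\in H^*(X(\C))$ and $g+l\ge1$,
$$\sum_dQ^{d/2}\lr{\ga_1,\ldots,\ga_l}^0_{g,d}=I_0^{\,g-1+l}\,\llr{\ga_1,\ldots,\ga_l}^\infty_g.$$
\item If $\dim X=3$ and $N_d\equiv\lr{\,}^0_{0,d}$, then $\sum_dN_dQ^{d/2}=\tau^z/(2I_0)$.
\item If $X\subset\P^{n-1}$ is a projective CI, then
$$\sum_{d>0}Q^{d/2}\lr{\,}^0_{1,d}=\sum_{d>0}q^{d/2}\int_{Y_d(\R)}e(\pi_*E_P),$$
where $Y_d$ is the smooth proper stack of unmarked genus $1$ degree $d$ stable quasimaps to $\P^{n-1}$.
\end{enumerate}
\end{crl}

Part (3) is a real substitute for the genus $1$ hyperplane theorem of \cite{LZ}. It shows that these invariants do not depend on the equations of $X$, as expected in \cite[Section~1.3]{GZ3}, although the topology of $X(\R)$ does. Appendix~\ref{app} recovers the formula of \cite{Po} in the real-orientable cases.

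For an example with several parameters, let $X\subset\P^1\times\P^2\times\P^2$ be the Schoen threefold of degrees $(1,3,0)$ and $(1,0,3)$, with a real structure exchanging the two planes. It is the fiber product of a rational elliptic surface and its conjugate. With $d=(e,m,m)$, we obtain, up to one overall sign,
$$\sum_dN_dQ^{d/2}=\frac1{I_0}\sum_{\substack{e>0\text{ odd}\\ m\ge0}}
\frac{(-1)^{\frac{e-1}2}q^{d/2}}{(e!!)^2}\oint_{|\si|\gg0}
\frac{\prod_{j=0}^{e+3m}(3\si+e+3m-2j)}{\prod_{j=0}^m(\si+m-2j)^3}\frac{d\si}{2\pi i}.$$
This gives $N_{(1,m,m)}=9,36,126$ for $m=0,1,2$, which are the numbers of degree $m$ sections of the elliptic surface. It also gives $N_{(3,0,0)}=1=9/3^2$, the expected contribution of triple covers.

Two questions are not settled here.
\begin{itemize}
\item What replaces Theorem~\ref{wc_thm} when a real orientation of $X$ does not come from its presentation? The bicubic in $\P^2\times\P^2$ with the standard conjugation is such a case.
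\item Is there an analogue of Theorem~\ref{toric_thm} for non-abelian $G$?
\end{itemize}

\section{The real invariants}\label{inv_sec}

\subsection{On why the formula should hold}

This subsection is motivation and is not used in the proofs.

Passing from $Q^{b-1}$ to $Q^b$ replaces rational tails of degree $b$ by base points. Zhou's proof compares the two spaces by $\C^*$-localization on a master space. The group acting on its real points is $\R^*$, which has no rational equivariant parameter, so we use a degeneration instead.

If $t_j$ smooths the node of the $j$-th tail, we adjoin a variable $f_j$ with $t_jf_j=w$. For $w\ne0$ there are no tails. At $w=0$, a tail carries a scale $f_j$ and contributes a term of $\mu$. A conjugate pair of tails contributes as one complex tail does. For a real tail, $f_j$ is real and $f_j\mapsto-f_j$ reverses the orientation, so the contribution vanishes.

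The scales are modeled on Woodward's scaled curves and affine gauged maps \cite{Wo}. Our real tails correspond to the half-plane vortices of \cite{WX}, where disks in GIT quotients are treated under semi-Fano hypotheses. A different degeneration appears in \cite{CK2}. Cancellation by an involution is familiar from \cite{So}.

\subsection{Virtual classes of real loci}

We describe the construction of \cite{BF} on real points; see \cite{Le} for a motivic version. Our stacks are quotients of quasi-projective $\R$-schemes by general linear groups. We write $H_*$ for rational Borel-Moore homology with twisted coefficients. It is defined through finite-dimensional approximations to the Borel construction, on which the steps below are performed. The real locus of a proper Deligne-Mumford (DM) stack is a compact orbispace, so its homology classes can be integrated.

Let $\fX$ be a finite type stack of quasimaps. It maps to a smooth finite type stack $\fB$ of marked curves with $G$-bundles. The relative obstruction theory is dual to
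$$\T=R\pi_*\big(V_P\xrightarrow{ds}E_P\big).$$
This has amplitude $[0,1]$, because $ds$ is onto away from the base points.

Embed $V_P$ as a subbundle of some $V'$ with $R^1\pi_*V'=0$. Then $\fX$ is closed, with ideal $\mathcal I$, in an open subset $N$ of the vector bundle $\pi_*V'$ over $\fB$. The cone of $\T\to T_{N/\fB}|_\fX$ is a vector bundle $\Ob$, and the obstruction theory gives a surjection $\Ob^*\to\mathcal I/\mathcal I^2$.

Lift this surjection locally to $\mathcal I$ and patch by a partition of unity. This yields a section $\zeta$ of an extension of $\Ob(\R)$ to a neighborhood of $\fX(\R)$ in $N(\R)$. Any two choices differ by $o(|\zeta|)$ along $\fX(\R)$. Hence $\zeta$ vanishes exactly on $\fX(\R)$ after shrinking, and the pullback
$$\mathbf e\in H^*\big(N(\R),N(\R)-\fX(\R)\big)$$
of the Thom class is independent of the choices.

Let $S$ be a semi-algebraic subset of the real locus of a stack representable over $\fB$. For $c\in H_*(S)$, pull $c$ back to $N(\R)\times_{\fB(\R)}S$ and cap with $\mathbf e$. Call the result
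$$c^\vir\in H_*\big(\fX(\R)\times_{\fB(\R)}S\big).$$
The \textsf{virtual class} of $\fX(\R)$ is $[\fB(\R)]^\vir$. We use three properties.
\begin{enumerate}
\item[(V1)] The map $c\mapsto c^\vir$ is linear and commutes with proper push-forward and open restriction. This is the naturality of the cap product.
\item[(V2)] Imposing the equations of the preimage of a regular embedding multiplies $\mathbf e$ by the Thom class of that embedding, since $\zeta$ and these equations together form an admissible section. Applied to the graph of a second embedding, this gives independence of $N$. Applied to the diagonal of $X(\C)$, it gives the splitting formula at a conjugate pair of nodes. If $R^1\pi_*E_P=0$, it gives the Euler class formula for the equation $s=0$.
\item[(V3)] For a complex stack, the construction gives the cycle class of the class of \cite{BF}, because the latter is the intersection of the normal cone with the zero section of $\Ob$.
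\end{enumerate}

\subsection{Orientations}

Let $\fM$ be the stack of real nodal curves with conjugate pairs of markings, and put $\Lambda=\det R\pi_*\cO$. We use two results of Georgieva and Zinger.
\begin{enumerate}
\item[(O1)] On the moduli of real stable curves, $\det T\fM\otimes\Lambda$ has a canonical orientation. It is compatible with forgetting a pair, the fiber being oriented by the position of $x^+$ \cite[Propositions~5.9,~6.1]{GZ1}.
\item[(O2)] Consider a real bundle pair of rank at least $3$ on a real nodal curve. A trivialization of its determinant and a spin structure on its real part determine a homotopy class of trivializations \cite[Theorems~1.1,~1.2]{GZ2}. The induced identification of orientations of determinant lines is continuous in families \cite[Section~6]{GZ1}.
\end{enumerate}

\begin{lmm}\label{or_lmm}
On the stack of real marked nodal curves with $G$-bundles, the lines
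$$\det T\fM\otimes\Lambda\qquad\text{and}\qquad\det R\pi_*(V_P-\fg_P-E_P)\otimes\Lambda$$
are oriented. Suppose $C$ is obtained from $C'$ by attaching conjugate smooth rational curves $R,\bar R$ at $x,\bar x$, where $R$ carries either no marking or just one marking $x_i^+$. Then each orientation is the product of the orientation for $C'$, with $(x,\bar x)$ marked, and the complex orientation of the remaining factor given by restriction to $R$.
\end{lmm}

\begin{proof}
For the first line, add pairs of markings until the curve is stable. The orientation descends to $\fM$ by (O1). To compare $C$ and $C'$, arrange that $R$ carries exactly two markings, both of type $+$, and forget one of these pairs. The forgetful map is a submersion near $C$. The curves with the component $R$ form a section, whose normal line is the complex smoothing line of the node. The claim is thus the compatibility in (O1).

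For the second line, $V-\fg-E=U-2(\fg\oplus E\oplus\chi)$. The determinant of a doubled index is a square and so is oriented. Since $U$ has odd rank, (O2) orients $\det R\pi_*U_P\otimes\Lambda$.

The distinguished trivialization of $U_P$ on $C$ restricts to the one on $C'$. The two indices differ by the index of $U_P|_R(-x)$. The straight path from the given $\bar\partial$-operator to the trivial one restricts on $R$ to a path of complex-linear operators, ending at an invertible one. This gives the complex orientation. The doubled summand adds two copies of a complex space, whose square orientation is also the complex one. No reordering signs arise, since complex spaces have even real dimension.
\end{proof}

The product of the two lines is the determinant of the virtual tangent space. All our virtual classes therefore have untwisted coefficients.

On $X$, the bundle $U$ splits topologically as $TX\oplus2F$ with $F=\fg\oplus E\oplus\chi$. The doubles of $F\oplus\det F^*$ and of $\det F\oplus\det F^*$ have canonical spin structures, which induce the square orientations. Our data thus give a real orientation of $X$ in the sense of \cite{GZ1}, with $L^*=\det F$. On stable maps the two orientations agree, up to a reordering sign that depends only on $g$ and~$d$.

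\section{Proof of the Theorems}

\subsection{Complex quasimaps}

We recall two facts.
\begin{enumerate}
\item[(Q1)] The stacks of $\epsilon$-stable quasimaps are proper DM stacks \cite[Theorem~7.1.6]{CKM}. The same holds with weighted markings \cite[Section~2.2]{CK1}. A marking of weight $\delta$ enters $\omega_{\log}$ with coefficient $\delta$, and may be a base point of length $\ell$ if $\epsilon\ell+\delta\le1$.
\item[(Q2)] A map to $[W/G]$ from the complement of a closed point in a regular surface extends uniquely \cite[Lemma~4.3.2]{CKM}.
\end{enumerate}
Fix a sufficiently divisible $m$. A basis of the semi-invariants of weight $m\theta$ embeds $X$ in a projective space, and gives sections $u_0,u_1,\ldots$ of a line bundle on the domain of each quasimap. The length of a base point is $\frac1m\min_i\operatorname{ord}u_i$.

\subsection{The degeneration}

Fix $b\ge1$. We treat two walls at once. The degree of a component means its $\theta$-degree.

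\smallskip\noindent\textit{Case I.} Let $M^b=Q^b_{g,l}(d)$. A \textsf{tail} is an unmarked smooth rational component of degree $b$ with one node. A \textsf{critical point} is a base point of length $b$.

\smallskip\noindent\textit{Case II.} Let $g=0$, $l=1$, and $2b<|d|$. Let $M^b$ be the stack of stable quasimaps with $0<\epsilon\ll1$ and with both markings of weight $1-\epsilon b$. Its domains are chains of components of positive degree with a marking at each end. The markings have length at most $b$, and the end components of a reducible chain have degree greater than $b$. A \textsf{tail} is an end component of degree $b$. A \textsf{critical point} is a marking of length $b$. Note that $M^0=Q^\infty_{0,1}(d)$ and that the last $M^b$ is $Z_d$.

\smallskip
In both cases, define $\fX$ in the same way as $M^{b-1}$, but allow critical points. Then $M^{b-1}\subset\fX$ is the locus without critical points, and $M^b\subset\fX$ is the locus without tails. We impose on $\fB$ the same conditions on the degrees of components.

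These conditions force any subcurve that smooths to a tail to be a tail already. So the curves with a tail form a normal crossings divisor $\fD\subset\fB$, with one branch $\{t_j=0\}$ for each tail. If the tail $R$ is attached by $\infty\in R$ to $x\in C'$, the normal line of its branch is $\Theta_j=T_\infty R\otimes T_xC'$.

Define $\fW\to\fB\times\A^1$ locally by
$$\fW=\operatorname{Spec}\cO_\fB[w,f_1,f_2,\ldots]\big/(t_jf_j-w)_j.$$
This algebra is the subalgebra of $\cO_{\fB-\fD}[w]$ generated by $\cO_\fB[w]$ and the elements $w/t_j$. The local models therefore glue, and $\fW$ is defined over $\R$.

The fibers with $w\ne0$ are $\fB-\fD$. A point with $w=0$ is a point of $\fB$ with an element $f_j\in\Theta_j^*$ for each tail. The normalization $\nu\!:\fW'\to\fW_{w=0}$ is smooth. It parametrizes points of $\fB$ with a set $S$ of tails and $f_j\in\Theta_j^*$ for $j\in S$; the map $\nu$ sets the other $f_j$ to zero.

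Let $\cQ\subset\fX\times_\fB\fW$ be defined by the following condition:
\begin{equation}\label{stab_e}
\text{if $w=0$, every critical point lies on a tail with $f_j\ne0$.}
\end{equation}
It is open, because the critical points form a closed subset of the universal curve and a tail with $f_j\ne0$ persists under deformations within $w=0$. The fibers of $\cQ$ with $w\ne0$ are $M^b$. Put $\cQ'=\cQ\times_\fW\fW'$.

For $|\be|=b$ and a line $T$, let $A_\be(T)$ be the complex stack of the following data:
\begin{itemize}
\item a degree $\be$ quasimap from a smooth rational curve $R$, with a point $\infty$ that is not a base point, and in Case II a second marking $0$;
\item an element $f\in(T_\infty R\otimes T)^*$, which is nonzero if there is a critical point.
\end{itemize}
Cutting off the tails in $S$ describes $\cQ'$, up to a finite \'etale cover, as a union of fiber products
\begin{equation}\label{split_e}
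M'\times_{X^S}\prod_{j\in S}A_{\be_j}(T_{x_j}C').
\end{equation}
Here $M'$ parametrizes quasimaps from the remaining curve $C'$. They satisfy the stability condition of $M^{b-1}$, and the attaching points $x_j$ are markings of weight $1$.

\begin{lmm}\label{proper_lmm}
The stacks $A_\be(T)$ and $\cQ$ are DM. The first is proper, and the second is proper over $\A^1$.
\end{lmm}

\begin{proof}
The stacks are of finite type with affine stabilizers. It suffices to check the valuative criterion over $\cO=\C[[\pi]]$, with fraction field $K$, allowing finite extensions.

\textit{(a) Families in $\cQ$ with $w\ne0$ in $K$.} By (Q1) we may assume $|w|<1$. Let $C^\flat$ be the extension of the generic fiber in $M^b$.

Given any extension in $\cQ$, contract the tails of its central fiber. The quasimap descends by (Q2). Each tail becomes a critical point, since a general linear combination of the $u_i$ has $mb$ zeros on it. The result lies in $M^b$ and so equals $C^\flat$. By \eqref{stab_e}, an extension in $\cQ$ is therefore obtained by inserting a tail at every critical point $p$ of the central fiber of $C^\flat$. We show that there is exactly one way to do this at each $p$.

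Take a local coordinate $x$ at $p$. Choose the basis $u_i$ generally, so that each $u_i$ has order $mb$ at $p$ on the central fiber. By Weierstrass preparation, $u_i$ is a unit times a monic polynomial of degree $mb$. After a finite extension its roots lie in $\pi\cO$. Let $\Delta_0$ be the smallest closed disk containing all these roots and, in Case II, the marking. Let $\delta\ge0$ be its radius.

Inserting a rational curve at $p$ means blowing up an ideal $(x-x_0,t)$ with $x_0,t\in\pi\cO$ and $t\neq0$. The result depends only on the disk $\Delta=\{|x-x_0|\le|t|\}$, and $t$ is the smoothing parameter of the new node.

The quasimap extends, with the new curve as a tail, if and only if $\Delta\supset\Delta_0$. Indeed, suppose $\Delta\supset\Delta_0$. Once their common vanishing along the new curve is removed, the $u_i$ are nonzero at the node and have $mb$ zeros on that curve. They define a map to $X$ away from finitely many of its smooth points, and (Q2) applies. Conversely, suppose the quasimap extends. The $u_i$ have equal orders at the node along the old component, and the node is not a base point. So no $u_i$ vanishes there, and all the roots lie in $\Delta$. In Case II so does the marking, since a tail carries it.

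The new tail has a critical point exactly when all the roots, and the marking in Case II, specialize to one point of it. This means $\Delta\ne\Delta_0$. Finally, $f=w/t$ must lie in $\cO$. So the conditions are
$$|t|\ge\delta,\qquad|t|\ge|w|,\qquad\text{and equality holds in at least one.}$$
The unique solution is the disk $\Delta\supset\Delta_0$ of radius $\max(\delta,|w|)$.

\textit{(b) Families in $A_\be(T)$.} The locus $f=0$ is a space of stable quasimaps, with a weighted marking in Case II. Its domains are automatically irreducible, as the total degree is $b$. It is proper by (Q1).

If $f\ne0$ in $K$, choose a coordinate $x$ on $R-\infty$ with $f=d(1/x)$. The value at $\infty$ extends to $X(\cO)$, so we may take the $u_i$ to be polynomials of degree $mb$ with unit leading coefficients. Define $\Delta_0\subset K$ as before. The smooth models of $(R,\infty)$ correspond to closed disks $\Delta\subset K$. If $\Delta$ has radius $|t|$, then $f$ is $1/t$ times a generator. The argument in (a) now applies with $w=1$.

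\textit{(c) Families in $\cQ$ with $w=0$.} By (b), (Q1), and \eqref{split_e}, $\cQ'$ is proper. It maps finitely onto the fiber $w=0$, which is thus proper.
\end{proof}

Let $\C^*$ act on $T$ with weight $z$, and write $A_\be=A_\be(T)$. In Case II we regard $\al$ as the class $\al(P|_0,c_1(T_0R))$ on $A_\be$.

\begin{lmm}\label{tail_lmm}
In Case I, $\ev_{\infty*}[A_\be]^\vir=[zI_\be]_+$. In Case II, $\ev_{\infty*}(\al\cap[A_\be]^\vir)=[I_\be^\al]_+$.
\end{lmm}

\begin{proof}
By Lemma~\ref{proper_lmm} the left-hand sides are polynomials in $z$. We apply virtual localization \cite{GP}. The fixed divisor $f=0$ has normal Euler class $\psi_\infty-z$, and $\al$ restricts to it independently of $z$. It contributes only negative powers of $z$.

Where $f\ne0$, the curve $R-\infty$ is an affine line modeled on $T$. In Case II the marking $0$ identifies it with $T$. This open set is then the space of quasimaps from a parametrized $\P^1$ with no base point at $\infty$. Its fixed locus is $F_\be$, which contributes $I^\al_\be$.

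In Case I the open set is the free quotient of the same space by translations. The fixed locus is again $F_\be$, and the normal bundle loses a summand of weight $z$. The contribution is $zI_\be$. Taking polynomial parts proves the lemma.
\end{proof}

\subsection{Proof of Theorems~\ref{wc_thm} and~\ref{g0_thm}}

Let $\xi$ be the integrand of either theorem. It is a cohomology class on $\fX(\R)$.

\textit{Step 1: the homology.} Give $\fW(\R)$ the coefficients pulled back from the orientation system of $\fB(\R)$. Its part over $0<w<1$ is $(\fB-\fD)(\R)\times(0,1)$ and has a fundamental class. The boundary of this class is a top-dimensional class on the two end fibers, so it can be computed at general points.

At a general real point with $w=0$, every tail has $f_j\ne0$. There $w$, the $f_j$, and the coordinates of $\fB$ other than the $t_j$ are local coordinates, and $t_j=w/f_j$. For $w>0$, this substitution preserves the complex orientation for a non-real tail and reverses the orientation for a real tail. We orient $\fW'(\R)$ accordingly, replacing $dt_j$ by $df_j$ or $-df_j$. This does not depend on the choice of the $t_j$. Then
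$$[\fW_{w=1}(\R)]=\nu_*[\fW'(\R)]\qquad\text{in }H_*\big(\fW(\R)_{0\le w\le1}\big).$$
Apply (V1) and restrict to $\cQ$. The space $\cQ(\R)_{0\le w\le1}$ is compact by Lemma~\ref{proper_lmm}, and the coefficients are untwisted by Lemma~\ref{or_lmm}. Hence
\begin{equation}\label{deg_e}
\int_{[M^b(\R)]^\vir}\xi=\int_{[\cQ'(\R)]^\vir}\xi.
\end{equation}

\textit{Step 2: real tails.} On $\fW'(\R)$ the set $S$ is invariant under conjugation, and the number of real tails in $S$ is locally constant. Where this number is positive, pass to the finite cover on which one real tail $j\in S$ is chosen. The involution $f_j\mapsto-f_j$ covers the identity of $\fB(\R)$ and reverses the fundamental class. It preserves \eqref{stab_e}, the class $\mathbf e$, the orientation of Lemma~\ref{or_lmm}, and $\xi$. So these components contribute $0$ to \eqref{deg_e}.

\textit{Step 3: conjugate tails.} The component $S=\emptyset$ gives the integral over $M^{b-1}(\R)$.

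In Case I, suppose $S$ consists of $k$ conjugate pairs. Ordering the pairs and choosing one tail in each gives a cover of degree $2^kk!$. By \eqref{split_e}, this cover is the union over $|\be_1|=\cdots=|\be_k|=b$ of
$$Q^{b-1}_{g,l+k}(d')(\R)\times_{X(\C)^k}\prod_{j=1}^kA_{\be_j}\big(T_{x^+_{l+j}}C'\big),
\qquad d'=d-\sum_j(\be_j+\bar\be_j).$$
By (V2), (V3), and Lemma~\ref{or_lmm}, its virtual class is the diagonal pullback of the real virtual class of the first factor and the complex virtual classes of the others, with no sign. The $j$-th of these factors is the bundle with fiber $A_{\be_j}$ associated with a line bundle of first Chern class $-\psi_{l+j}$. Lemma~\ref{tail_lmm} therefore gives
$$\lr{\ga_1,\ldots,\ga_l}^b_{g,d}=\sum_{k\ge0}\sum_{|\be_j|=b}\frac1{2^kk!}
\lr{\ga_1,\ldots,\ga_l,\mu_{\be_1}(-\psi),\ldots,\mu_{\be_k}(-\psi)}^{b-1}_{g,d'},$$
where $\mu_\be=[zI_\be]_+$. Composing these identities for $b=1,\ldots,|d|$ and using the multinomial theorem proves Theorem~\ref{wc_thm}.

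In Case II, a nonempty invariant $S$ consists of both ends of the chain, and the end carrying $x^+$ is distinguished. The remaining curve lies in $Q^\infty_{0,1}(d-\be-\bar\be)$. The same argument gives
$$\int_{[M^b(\R)]^\vir}\al-\int_{[M^{b-1}(\R)]^\vir}\al
=\sum_{|\be|=b}\lr{[I^\al_\be]_+(-\psi)}^\infty_{0,d-\be-\bar\be}.$$
Sum over $1\le b<|d|/2$. The integral over $M^0(\R)$ is the term $\be=0$. This proves Theorem~\ref{g0_thm}.\qed

\subsection{Proof of Theorem~\ref{toric_thm}}

Let $Z$ be the analogue of $Z_d$ for the ambient toric variety. Since the $L_j$ are nef, $R^1\pi_*E_P=0$. By (V2), $\tau_d^\al$ is the integral of $\al\,e(\pi_*E_P)$ over $[Z(\R)]^\vir$.

If a real $L_j$ has even degree, then $\pi_*E_P$ has a real summand of odd rank, so its rational Euler class vanishes. If a real $D_i$ has even degree, negate a real coordinate of $V$ of weight $D_i$. This acts on $Z$ over $\fB$, preserves the integrand, and multiplies the orientation of $\det R\pi_*V_P$ by $(-1)^{D_i\cdot d+1}=-1$. This proves (1).

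Now let $d$ be odd, with all real weights of odd degree. A reducible real domain would give $d=\be+\bar\be$. Also, some real character has odd degree on $d$, so the domain has real points. It is thus $\P^1$ with the involution $x\mapsto1/\bar x$ and markings $0,\infty$. The real bundle $P$ of degree $d$ is unique. The bound on lengths in $Z$ holds automatically: the lengths at $0$ and $\infty$ are equal, and if both were $|d|/2$, then $d=\be+\bar\be$. Therefore
$$Z(\R)=\big[H^0(V_P)_\R^{ss}\big/(\exp\fa\times K)\big],$$
with obstruction space $H^1(V_P)_\R$. Here $\exp\fa\times K$ is the real automorphism group of $(\P^1,0,\infty,P)$, and $K$ is compact.

Let $h$ and $z$ record the action of $K$ on $P|_0$ and on $T_0\P^1$. The reality condition is $h+\bar h=dz$. So $K$ is a torus of dimension $c+1$, with integral coordinates $(y,\si)$ given by $z=2y$ and $h=\si+dy$.

For a real weight $D$ of odd degree $k>0$, taking the first $(k+1)/2$ Taylor coefficients at $0$ identifies the real sections with a complex representation of weights $ky,(k-2)y,\ldots,y$. For $k<0$, the real part of $H^1$ similarly has weights $-y,-3y,\ldots,(k+2)y$. For a conjugate pair of weights, project to the chosen summand. In each case $[D]$ is the equivariant Euler class of $H^0-H^1$ for these complex structures. In particular $H^0(V_P)_\R=\C^N$, with weights $\rho_r$ under $K$ and $v_r$ under $\fa$.

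The torus $(S^1)^N$ acts on the compact orbifold $Z(\R)$, and the integrand extends equivariantly. A point has at least $\dim\fa=a+c$ nonzero coordinates, since $\exp\fa$ acts freely. A fixed point has at most $\dim K=c+1$. For $a\ge2$ there are no fixed points, which proves~(2).

For $a=1$, the fixed points correspond to the sets $B$ in \eqref{res_e}. The point $B$ has a stabilizer of order $|\det\rho_B|$. Fix orientations of $\fa$ and $K$. The induced orientation at $B$ differs from the complex orientation of the remaining coordinates by $\operatorname{sgn}\det v_B\cdot\operatorname{sgn}\det\rho_B$, up to a constant sign. Localization now gives the formula in (3), with a sign $\ve_d$ in place of $\ve(-1)^{\kappa\cdot\be}$. Up to a constant sign, $\ve_d$ compares the second orientation of Lemma~\ref{or_lmm} with the complex structures above.

It remains to compare $\ve_d$ and $\ve_{d'}$ for $d'=d+\be+\bar\be$. Take a real chain of three rational curves with a bundle of degrees $(\be,d,\bar\be)$, and smooth the two nodes. The group $K$ acts on each fiber of this family, once the outer components are rotated so as to fix the smoothing parameters. The general fiber has degree $d'$, and its weight at $0$ is $h+\be z$.

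The equivariant Euler class of the oriented index of $E_P-V_P$ is constant in the family. On the general fiber it is $\ve_{d'}\prod'[L_j]/\prod'[D_i]$ for $d'$, evaluated at $h+\be z$. On the nodal fiber, by Lemma~\ref{or_lmm}, it is the same expression for $d$ multiplied by $\prod_j(L_j)_\be/\prod_i(D_i)_\be$, as in \eqref{I_e}.

Under this change, a real $[D]$ is multiplied by $(D)_\be$. A non-real $[D]$ has the factors $D(h)-kz$ with $0\le k\le D\cdot d$. It is multiplied by $(D)_\be$ at one end of this range. Since $D(h)-(D\cdot d)z=-\bar D(h)$, it is multiplied by $(-1)^{\bar D\cdot\be}(\bar D)_\be$ at the other end. The same holds for negative degrees, with products read as ratios. Hence $\ve_{d'}=(-1)^{\kappa\cdot\be}\ve_d$, which proves (3).\qed

\subsection{Proof of Corollary~\ref{cy_crl}}

By homogeneity, $\mu(-\psi)=(1-I_0)\psi+I_0J$. We use the real dilaton and divisor relations; compare \cite{GZ4}. Adding an insertion $\psi$ to $l$ pairs multiplies an invariant by $2g-2+2l$. Adding a divisor $D$ to primary insertions multiplies it by $D\cdot d$. As in the complex case, these hold because the virtual class pulls back under forgetting a pair, and the general fiber is the curve with its complex orientation.

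The unstable degree $0$ cases give no extra terms. In genus $0$, the $\psi$-classes come from a real moduli space of curves of odd dimension. In genus $1$, the obstruction bundle has odd rank.

Applying the two relations to Theorem~\ref{wc_thm} and summing the binomial and exponential series gives (1).

For (2), the same relations give, for a scalar $t$ and a divisor $D$,
$$\sum_k\frac1{2^kk!}\llr{(1-t)\psi+D,\ldots,(1-t)\psi+D}^0_0=t\sum_dN_d\,q^{d/2}e^{D\cdot d/(2t)}.$$
The right-hand side is homogeneous of degree $1$ in $(t,D)$. Apply the Euler vector field and set $(t,D)=(I_0,I_0J)$. Since $[I^z]_+=I_0z+I_0J$, the left-hand side becomes $\tau^z/2$ by Theorems~\ref{wc_thm} and~\ref{g0_thm}.

For (3), the domains in $Y_d$ are smooth genus $1$ curves or cycles of rational curves, with positive degree on each component. So $H^1(V_P)=H^1(E_P)=0$. The claim follows from (1) and (V2).\qed

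\appendix
\section{Correspondence with the notation in \cite{Po}}\label{app}

Let $X\subset\P^{n-1}$ be a real CY CI of odd degrees $a_1,\ldots,a_r$ with $n\equiv r$ modulo $4$, and put $p=(n-r-2)/2$. Let $H$ be the hyperplane class and $I_0,I_1,\ldots$ the series of \cite{Po}. Set
$$\al_0=\frac1{I_0},\qquad\al_k=\frac1{I_k}\Big(h+zq\frac d{dq}\Big)\al_{k-1}.$$
By \eqref{I_e} and the definition of the $I_k$, we have $[I^{\al_p}]_+=H^p$. By Theorem~\ref{toric_thm},
$$\tau^{z^p}=\ve\,2^p\sum_{d\text{ odd}}q^{d/2}\frac{\prod_k(a_kd)!!}{(d!!)^n}.$$
Since $h=dz/2$ on $Z_d(\R)$, Theorem~\ref{g0_thm} and Corollary~\ref{cy_crl}(1) give
$$\sum_dQ^{d/2}\lr{H^p}^0_{0,d}=\frac1{I_p}\,q\frac d{dq}\bigg\{\cdots\frac1{I_1}\,q\frac d{dq}\bigg\{\frac{\tau^{z^p}}{I_0}\bigg\}\cdots\bigg\}.$$
This is the formula proved in \cite{Po} for the graph sums defined there, under the following dictionary.
$$\renewcommand{\arraystretch}{1.4}
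\begin{array}{|c|c|}\hline
\text{\cite{Po}}&\text{our notation}\\\hline
l&r\\\hline
F(H/z,q)&I\\\hline
J(q)H&J\\\hline
\tau_{\mathbf a}(q)&\ve\,2^{1-p}\,\tau^{z^p}\\\hline
N^{disk}_{1,d}&2\ve\,\lr{H^p}^0_{0,d}\\\hline
\end{array}$$

\end{document}
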